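\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pt}{\mathcal{P}_2}
\newcommand{\Pac}{\mathcal{P}_2^{\mathrm{ac}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\brho}{\bar\rho}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator*{\argmin}{argmin}

\title{A Short Proof of the Convergence of Entropic Schemes\\ for Optimal Transport and Gradient Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
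\maketitle

\begin{abstract}
Adding an entropy of strength $\eps$ to the transport cost makes the implicit Euler scheme for Wasserstein gradient flows much easier to compute.
Carlier, Duval, Peyr\'e and Schmitzer proved that the resulting scheme, with time step $\tau$, converges to a nonlinear diffusion equation on $\R^n$ if $\eps|\log\eps|=O(\tau^2)$.
Our first contribution is a short, elementary proof of this theorem under its original assumptions. It compares each step with a Gaussian step, once forward and once backward in time.
Our second contribution is the observation that the same proof, combined with Talagrand's inequality, covers the whole range $\eps=O(\tau)$.
We also give a brief proof of the $\Gamma$-convergence of the regularized transport problem.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The scheme of Jordan, Kinderlehrer and Otto (JKO) \cite{JKO} solves diffusion equations through a sequence of optimal transport problems. In computations these problems are often regularized by an entropy, so that Sinkhorn-type algorithms apply \cite{Cuturi,Peyre}. The regularization blurs the density at every step, and one has to show that the accumulated blur does not spoil the limit. The main theorem of \cite{CDPS} does this. The aim of this article is to reduce its proof to a few elementary estimates.

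\subsection{Related Work}

\paragraph{Entropic regularization of optimal transport.}
The vanishing regularization limit was studied by Mikami \cite{Mikami} and L\'eonard \cite{Leonard}. A direct proof of $\Gamma$-convergence by block approximation is given in \cite{CDPS}. Eckstein and Nutz \cite{EN} replace the blocks by quantization and the data processing inequality. Our recovery sequence is a variant of theirs, with Gaussian noise in place of quantization.

\paragraph{Entropic regularization of gradient flows.}
The scheme is due to Peyr\'e \cite{Peyre}. The convergence proof in \cite{CDPS} bounds the transport cost of the steps and derives Sobolev estimates for a power of the density. It concludes with a compactness lemma in $BV$ and the theorem of Rossi and Savar\'e \cite{RS}. Non-gradient equations are treated in \cite{ADR}.

Baradat, Hraivoronska and Santambrogio \cite{BHS} discovered that $\eps\sim\tau$ is the critical regime, in which a linear diffusion is added to the limit equation. They work on the torus with $C^2$ potentials, and rely on the dynamic theory of the Schr\"odinger problem. They allow interaction energies and other nonlinearities, so their result and ours do not contain each other. Baradat and Cherf \cite{BC} obtain convergence rates on $\R^n$ for energies that are semiconvex along generalized geodesics. Neither paper covers the merely Lipschitz potentials of \cite{CDPS}.

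\subsection{Contribution}

Our main result (Theorem~\ref{thm:main}) contains the convergence theorem of \cite{CDPS}, with the same hypotheses on the data and the same modes of convergence. The proof never estimates the transport cost of a step. It measures instead how far the step is from a Gaussian one, by a forward relative entropy $A$ and a backward relative entropy $B$.
\begin{itemize}
\item The scheme minimizes $A/(2\tau)$ plus the energy. A single Gr\"onwall inequality then bounds the energy, the second moment and the sum of the $A$'s.
\item The difference $B-A$ telescopes along the scheme, so the sum of the $B$'s is bounded too.
\item The quantity $B$ controls both the spatial increments of the density and the error in the weak form of the equation. Strong convergence follows by one mollification.
\end{itemize}
The Sobolev chain rule, the $BV$ compactness lemma, the Rossi--Savar\'e theorem and the Wasserstein H\"older estimate of \cite{CDPS} are not needed. Nor is the dynamic formulation used in \cite{BHS}. In the regime of \cite{CDPS} we use only textbook facts, which are listed in Appendix~\ref{app}. If one also quotes Talagrand's inequality, the same lines cover $\eps=O(\tau)$.

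Several ingredients are borrowed. The Euler--Lagrange equation, the comparison with a smoothed density, and the resulting gradient bound on the pressure come from \cite{JKO,CDPS}. Comparing forward and backward entropies goes back to F\"ollmer \cite{Follmer}. A dynamic form of identity \eqref{eq:AB} appears in \cite{BHS}, and a telescoped entropy term appears in the bounds of \cite{BC}. The existence argument is Csisz\'ar's \cite{Csiszar}, and mollification is a known route to Aubin--Lions lemmas \cite{Moussa}.

For completeness we also reprove the other theorem of \cite{CDPS}, on $\Gamma$-convergence (Theorem~\ref{thm:gamma}). It is not used for the main result.

\subsection{Notation}

We write $\Pt$ for the probability measures on $\R^n$ with $M(\mu)=\int|x|^2d\mu<\infty$, and $\Pac$ for the absolutely continuous ones, which we identify with their densities. The set of couplings of $\mu$ and $\nu$ is $\Pi(\mu,\nu)$. We put $(c,\gamma)=\int|x-y|^2d\gamma$ and $W^2(\mu,\nu)=\min_{\gamma\in\Pi(\mu,\nu)}(c,\gamma)$. The entropy is $H(\mu)=\int\mu\log\mu$ and the relative entropy is $\KL(\mu|\nu)=\int\log\frac{d\mu}{d\nu}\,d\mu$. Both equal $+\infty$ if the density does not exist. Narrow convergence is tested against bounded continuous functions.

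\section{Entropy Regularized Optimal Transport}

\subsection{Set-up}

For $\eps>0$ define
\[
W_\eps^2(\mu,\nu)=\inf_{\gamma\in\Pi(\mu,\nu)}\big\{(c,\gamma)+\eps H(\gamma)\big\},
\qquad g_\eps(z)=(\pi\eps)^{-n/2}e^{-|z|^2/\eps}.
\]
The Gaussian $g_\eps$ is centered, with covariance $\frac\eps2 I$. From $\KL(\mu|g_1)\ge0$ we get
\begin{equation}\label{eq:Hlow}
H(\mu)\ge -M(\mu)-\tfrac n2\log\pi ,
\end{equation}
and likewise on $\R^{2n}$. For $\mu,\nu\in\Pt$ and $\gamma\in\Pi(\mu,\nu)$, the \emph{forward} and \emph{backward} entropies are
\[
A(\gamma)=\eps\KL\big(\gamma\,\big|\,\mu(dx)\,g_\eps(y-x)\,dy\big),\qquad
B(\gamma)=\eps\KL\big(\gamma\,\big|\,\nu(dy)\,g_\eps(x-y)\,dx\big).
\]
Expanding the logarithms gives
\begin{equation}\label{eq:AB}
A(\gamma)+\eps H(\mu)=(c,\gamma)+\eps H(\gamma)+\tfrac{n\eps}2\log(\pi\eps)=B(\gamma)+\eps H(\nu).
\end{equation}
The first equality holds if $H(\mu)<\infty$, and the second if $H(\nu)<\infty$.

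\subsection{Preliminary Results}

\begin{lemma}[Distance to the Gaussian]\label{lem:T}
With $\omega=2n\eps$, every $\theta\in\Pt$ satisfies
\begin{equation}\label{eq:T}
W^2(\theta,g_\eps)\le 2\eps\KL(\theta|g_\eps)+\omega .
\end{equation}
\end{lemma}
\begin{proof}
We have $0\le\KL(\theta|g_{2\eps})=\KL(\theta|g_\eps)+\frac n2\log2-\frac1{2\eps}M(\theta)$. The product coupling gives $W^2(\theta,g_\eps)\le M(\theta)+\frac{n\eps}2$. Combine the two.
\end{proof}

Talagrand's inequality \cite{Talagrand} states that $W^2(\theta,g_\eps)\le\eps\KL(\theta|g_\eps)$, so \eqref{eq:T} even holds with $\omega=0$. We need this only to go beyond the regime of \cite{CDPS}. From now on, $\omega\ge0$ is any number for which \eqref{eq:T} holds for all $\theta\in\Pt$.

Let $(X,Y)$ have law $\gamma\in\Pi(\mu,\nu)$, and let $\theta_y$ be the law of $X-Y$ given $Y=y$. Set
\begin{equation}\label{eq:def}
a=W(\nu,\mu*g_\eps),\qquad \beta(y)=W(\theta_y,g_\eps),\qquad D=\int\beta^2\,d\nu .
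\end{equation}

\begin{lemma}\label{lem:aD}
One has $a^2\le2A(\gamma)+\omega$ and $D\le2B(\gamma)+\omega$.
\end{lemma}
\begin{proof}
By the chain rule, $B=\eps\int\KL(\theta_y|g_\eps)\,d\nu(y)$, so the second bound is \eqref{eq:T} integrated against $\nu$. In the same way $\int W^2(\gamma_x,g_\eps(\cdot-x))\,d\mu(x)\le2A+\omega$, where $\gamma_x$ is the law of $Y$ given $X=x$. This integral is at least $a^2$, by convexity of $W^2$.
\end{proof}

\subsection{$\Gamma$-convergence of the Regularized Problem}

Fix $\mu,\nu\in\Pac$ with finite entropy. On $\Pi(\mu,\nu)$ put $\mathcal F_\eps=(c,\cdot)+\eps H$ and $\mathcal F_0=(c,\cdot)$. Extend both by $+\infty$ to all probability measures on $\R^{2n}$.

\begin{theorem}\label{thm:gamma}
As $\eps\to0$, $\mathcal F_\eps$ $\Gamma$-converges to $\mathcal F_0$ in the narrow topology. Moreover $W_\eps^2(\mu,\nu)\to W^2(\mu,\nu)$, and the unique minimizer of $\mathcal F_\eps$ converges narrowly to the unique minimizer of $\mathcal F_0$.
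\end{theorem}
\begin{proof}
The set $\Pi(\mu,\nu)$ is narrowly compact. On it, $(c,\cdot)$ is lower semicontinuous and $H$ is bounded below by \eqref{eq:Hlow}. This gives the liminf inequality.

For the limsup inequality, let $(X,Y)$ have law $\gamma\in\Pi(\mu,\nu)$, and let $S=X+Z$ with $Z\sim g_\eps$ independent of $(X,Y)$. Given $(X,Y,S)$, draw $X'$ from the conditional law of $X$ given $S$. Then $(X',S)$ and $(X,S)$ have the same law. Hence the law $\gamma_\eps$ of $(X',Y)$ belongs to $\Pi(\mu,\nu)$, and $\|X'-X\|_{L^2}\le2\|Z\|_{L^2}\to0$. It follows that $\gamma_\eps\to\gamma$ narrowly and $(c,\gamma_\eps)\to(c,\gamma)$.

The Markov kernel that draws $X'$ from $S$ and, independently, $Y$ from $X$ sends $\mathrm{law}(X,S)$ to $\gamma_\eps$. It sends $\mu\otimes(\mu*g_\eps)$ to $\mu\otimes\nu$. By data processing and \eqref{eq:Hlow},
\[
H(\gamma_\eps)-H(\mu)-H(\nu)=\KL(\gamma_\eps|\mu\otimes\nu)\le H(g_\eps)-H(\mu*g_\eps)=O(|\log\eps|).
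\]
Thus $\limsup\mathcal F_\eps(\gamma_\eps)\le\mathcal F_0(\gamma)$.

By \eqref{eq:AB}, $\mathcal F_\eps$ is $A$ plus a constant on $\Pi(\mu,\nu)$. It is therefore lower semicontinuous and strictly convex, and has a unique minimizer. So does $\mathcal F_0$, by Brenier's theorem. The remaining claims follow from $\Gamma$-convergence on a compact set.
\end{proof}

\section{Entropy Regularized Gradient Flows}

\subsection{Set-up}

The following hypotheses are those of \cite{CDPS}.

\begin{assumption}[Free energy]\label{ass}
On $\Pac$ let $F=U+V$, with $U(\mu)=\int u(\mu(x))\,dx$ and $V(\mu)=\int v\,d\mu$. The potential $v\ge0$ is $L$-Lipschitz. The function $u:[0,\infty)\to\R$ is convex, superlinear and $C^2$ on $(0,\infty)$, with $u(0)=0$. The pressure is $p(s)=su'(s)-u(s)$, with $p(0)=0$. There are $C>0$, $\alpha\in(\frac n{n+2},1)$ and $m\ge1$ such that, for all $s>0$ and $\mu\in\Pac$,
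\begin{gather}
u(s)\ge-Cs^\alpha,\qquad p(s)\le Cs^m,\qquad p'(s)\ge s^{m-1}/C,\label{eq:growth}\\
U(\mu)+CM(\mu)\ge\frac1C\int\mu^m .\label{eq:Lm}
\end{gather}
\end{assumption}

In particular, $u$ and $p$ are continuous on $[0,\infty)$ and $p\ge0$. Fix $T>0$ and $\rho_0\in\Pac$ with $F(\rho_0)<\infty$. The scheme starts from $\rho^0=\rho_0$ and is defined by
\begin{equation}\label{eq:scheme}
\rho^{k}=\argmin_{\nu\in\Pac}\Big\{\frac1{2\tau}W_\eps^2(\rho^{k-1},\nu)+F(\nu)\Big\},
\qquad \brho(t)=\rho^{\lfloor t/\tau\rfloor}.
\end{equation}
We write $\kappa=\eps/(4\tau)$ and, for $\phi\in C_c^\infty(\R^n)$,
\[
\cL_\kappa(\phi,\nu)=\int\big[(p(\nu)+\kappa\nu)\,\Delta\phi-\nu\,\nabla v\cdot\nabla\phi\big]\,dx .
\]

\subsection{Preliminary Results}

Let $\mu\in\Pac$ satisfy $U(\mu)<\infty$, so that $H(\mu)$ is finite by Lemma~\ref{lem:U}(iii). By \eqref{eq:AB}, a step from $\mu$ amounts to minimizing
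\begin{equation}\label{eq:G}
G(\gamma)=\frac{A(\gamma)}{2\tau}+F(\nu)
\end{equation}
over all $\nu\in\Pac$ and $\gamma\in\Pi(\mu,\nu)$. The plan $\mu(x)g_\eps(y-x)$ has $A=0$, and $U(\mu*g_\eps)\le U(\mu)$ by Jensen's inequality. Hence
\begin{equation}\label{eq:comp}
\inf G\le U(\mu)+V(\mu*g_\eps)<\infty .
\end{equation}

\begin{proposition}[The scheme is well defined]\label{prop:exist}
The functional $G$ has a unique minimizer $\gamma$. Its second marginal $\nu$ has finite $U$ and $H$, and belongs to $L^m$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:aD}, $M(\nu)\le2a^2+2M(\mu*g_\eps)\le4A+\mathrm{const}$. Lemma~\ref{lem:U}(i) then gives $G\ge A/(4\tau)-\mathrm{const}$. So $A(\gamma_i)$ and $M(\nu_i)$ are bounded along any minimizing sequence. With $\bar\gamma=(\gamma_i+\gamma_j)/2$, Pinsker's inequality gives
\[
A(\gamma_i)+A(\gamma_j)-2A(\bar\gamma)=\eps\KL(\gamma_i|\bar\gamma)+\eps\KL(\gamma_j|\bar\gamma)\ge\tfrac\eps4\|\gamma_i-\gamma_j\|_1^2 .
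\]
Since $F$ is convex, all minimizing sequences converge in $L^1$ to one and the same $\gamma$. Along a subsequence, $\gamma_i$ and $\nu_i$ converge a.e. Fatou's lemma, applied to $A$, $V$ and $M$, and Lemma~\ref{lem:U}(ii) show that $\gamma$ is a minimizer. The last claim follows from Lemma~\ref{lem:U}(iii) and \eqref{eq:Lm}.
\end{proof}

\subsection{Euler--Lagrange Equation}

Let $\gamma\in\Pi(\mu,\nu)$ be this minimizer. We keep the notation \eqref{eq:def} and put $b(y)=\int z\,d\theta_y(z)$.

\begin{proposition}\label{prop:EL}
The function $q=p(\nu)+2\kappa\nu\in L^1$ satisfies, in the sense of distributions,
\begin{equation}\label{eq:EL}
\nabla q=\Big(\frac b\tau-\nabla v\Big)\nu .
\end{equation}
\end{proposition}
\begin{proof}
Let $w\in C_c^\infty(\R^n;\R^n)$. For small $|s|$, the map $y\mapsto y+sw(y)$ is a diffeomorphism with Jacobian $J_s=1+s\ddiv w+O(s^2)$. Let $\gamma_s$ be the image of $\gamma$ under $(x,y)\mapsto(x,y+sw(y))$. By \eqref{eq:AB} and a change of variables, $G(\gamma_s)$ equals a constant plus
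\[
\frac1{2\tau}\int|y+sw(y)-x|^2d\gamma-2\kappa\int\log J_s\,d\nu+\int u\Big(\frac\nu{J_s}\Big)J_s\,dy+\int v(y+sw(y))\,d\nu .
\]
We may differentiate under the integrals at $s=0$. Indeed, the derivative of the third integrand is $-p(\nu/J_s)\,\partial_sJ_s=O(\nu^m)$, and $v$ is Lipschitz, hence differentiable $\nu$-a.e. Minimality gives
\[
0=-\frac1\tau\int w\cdot b\,d\nu-\int q\,\ddiv w\,dy+\int w\cdot\nabla v\,d\nu .\qedhere
\]
\end{proof}

\subsection{A Priori Estimates}

From here on we assume that, for a fixed constant $C_1$,
\begin{equation}\label{eq:regime}
\tau\le\tfrac1{16},\qquad \eps\le C_1\tau,\qquad \omega\le C_1\tau^2 .
\end{equation}
If $\eps|\log\eps|=O(\tau^2)$, or just $\eps=O(\tau^2)$, this holds for small $\tau$ with the value $\omega=2n\eps$ of Lemma~\ref{lem:T}. If $\eps=O(\tau)$, it holds with Talagrand's value $\omega=0$. Constants $C$ depend only on $n,u,v,\rho_0,T,C_1$, and constants $C_\phi$ may also depend on $\phi$.

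\subsubsection{One Step}

By Lemma~\ref{lem:U}(i) we can fix $C_0$ such that $E=U+M+C_0$ satisfies $E\ge1+M/2$.

\begin{proposition}\label{prop:one}
For all $h\in\R^n$ and $\phi\in C_c^\infty(\R^n)$, the step from $\mu$ to $\nu$ satisfies
\begin{align}
E(\nu)+\frac A{4\tau}&\le(1+C\tau)\,E(\mu),\label{eq:one1}\\
\tau\,\|\nu(\cdot+h)-\nu\|_m^m&\le C|h|\,(\sqrt D+\tau),\label{eq:one2}\\
\Big|\int\phi\,d(\nu-\mu)-\tau\cL_\kappa(\phi,\nu)\Big|&\le C_\phi\,\big(D+\sqrt{\eps D}+\eps^{3/2}\big).\label{eq:one3}
\end{align}
\end{proposition}
\begin{proof}
\emph{Energy.} We have $V(\mu*g_\eps)-V(\nu)\le La$, so \eqref{eq:comp} gives $U(\nu)+A/(2\tau)\le U(\mu)+La$. The triangle inequality for $W$ gives $\sqrt{M(\nu)}\le\sqrt{M(\mu)+n\eps/2}+a$. Square this and add it to the previous inequality. By Young's inequality and $\tau\le\frac1{16}$,
\[
E(\nu)+\frac A{2\tau}\le E(\mu)+C\tau+Ca\sqrt{E(\mu)}+a^2\le(1+C\tau)E(\mu)+\frac{a^2}{8\tau}.
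\]
By Lemma~\ref{lem:aD}, the last term is at most $A/(4\tau)+C\tau$. This proves \eqref{eq:one1}.

\emph{Increments.} Since $g_\eps$ is centered, $|b|\le\beta$. So \eqref{eq:EL} gives $\|\nabla q\|_1\le\sqrt D/\tau+L$, and therefore
\[
\tau\|q(\cdot+h)-q\|_1\le|h|(\sqrt D+L\tau).
\]
For $s\ge t\ge0$, the bound on $p'$ in \eqref{eq:growth} gives $(s-t)^m\le s^m-t^m\le C(p(s)-p(t))$. Hence $|\nu(y+h)-\nu(y)|^m\le C|q(y+h)-q(y)|$, and \eqref{eq:one2} follows.

\emph{Consistency.} Put $r_y(z)=\phi(y+z)-\phi(y)-\nabla\phi(y)\cdot z$. Then
\begin{equation}\label{eq:split}
\int\phi\,d(\mu-\nu)=\int\nabla\phi\cdot b\,d\nu+\int\Big(\int r_y\,d\theta_y\Big)d\nu(y).
\end{equation}
By \eqref{eq:EL}, the first term on the right equals $\tau\int(\nu\,\nabla v\cdot\nabla\phi-q\,\Delta\phi)$. For the second, note that $|\nabla r_y(z)|\le C_\phi|z|$, so that
\[
|r_y(z)-r_y(z')|\le C_\phi\,|z-z'|\,\big(|z'|+|z-z'|\big).
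\]
Integrate this against an optimal coupling of $z\sim\theta_y$ and $z'\sim g_\eps$, and use the Cauchy--Schwarz inequality. Then expand $r_y$ to second order under $g_\eps$. This gives
\[
\Big|\int r_y\,d\theta_y-\int r_y\,dg_\eps\Big|\le C_\phi\big(\sqrt\eps\,\beta(y)+\beta(y)^2\big),
\qquad
\Big|\int r_y\,dg_\eps-\frac\eps4\Delta\phi(y)\Big|\le C_\phi\,\eps^{3/2}.
\]
Insert these bounds in \eqref{eq:split}. Since $\eps/4=\kappa\tau$ and $q-\kappa\nu=p(\nu)+\kappa\nu$, we obtain \eqref{eq:one3}.
\end{proof}

\subsubsection{Multiple Steps}

\begin{corollary}\label{cor:all}
For $t\in[0,T]$, the quantities $U(\brho(t))$, $M(\brho(t))$ and $\|\brho(t)\|_m$ are at most $C$. Moreover, for all $h$, $\phi$ and $t\in[0,T]$,
\begin{align}
\int_0^T\|\brho(s,\cdot+h)-\brho(s)\|_m^m\,ds&\le C\,(|h|+\tau),\label{eq:space}\\
\Big|\int\phi\,d(\brho(t)-\rho_0)-\int_0^t\cL_\kappa(\phi,\brho(s))\,ds\Big|&\le C_\phi\sqrt\tau .\label{eq:time}
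\end{align}
\end{corollary}
\begin{proof}
Let $N=\lfloor T/\tau\rfloor$, and let $A_k,B_k,D_k$ refer to the step from $\rho^{k-1}$ to $\rho^k$. All sums run over $1\le k\le N$. Iterating \eqref{eq:one1} gives $E(\rho^k)\le e^{CT}E(\rho_0)$ for $k\le N$. With \eqref{eq:Lm}, this proves the first claim, and it shows that $|\cL_\kappa(\phi,\rho^k)|\le C_\phi$.

Summing \eqref{eq:one1} now gives $\sum A_k\le C\tau$. By \eqref{eq:AB} and \eqref{eq:Hlow},
\[
\sum B_k=\sum A_k+\eps\big(H(\rho_0)-H(\rho^N)\big)\le C\tau .
\]
By Lemma~\ref{lem:aD} and the Cauchy--Schwarz inequality,
\[
\sum D_k\le C\tau,\qquad \sum\sqrt{D_k}\le C .
\]
Summing \eqref{eq:one2} proves \eqref{eq:space}, since the initial interval $[0,\tau)$ contributes at most $2^m\tau\|\rho_0\|_m^m$. Summing \eqref{eq:one3} over $k\le t/\tau$ produces an error of at most $C_\phi(\tau+\sqrt\eps+N\eps^{3/2})\le C_\phi\sqrt\tau$. Finally, $\tau\sum_{k\le t/\tau}\cL_\kappa(\phi,\rho^k)$ differs from the time integral in \eqref{eq:time} by at most $C_\phi\tau$.
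\end{proof}

\subsection{Convergence to the Nonlinear Diffusion Equation}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\rho_0\in\Pac$ satisfy $F(\rho_0)<\infty$. Let $\eps_j,\tau_j>0$ tend to zero with $\eps_j/(4\tau_j)\to\kappa_*\in[0,\infty)$, and let $\brho_j$ be the corresponding curves \eqref{eq:scheme}. Every subsequence has a further subsequence along which, for some narrowly continuous $\rho:[0,T]\to\Pac$,
\begin{enumerate}
\item[(i)] $\brho_j(t)\to\rho(t)$ narrowly, uniformly in $t\in[0,T]$;
\item[(ii)] $\brho_j\to\rho$ strongly in $L^m((0,T)\times\R^n)$, and $p(\brho_j)\to p(\rho)$ strongly in $L^1((0,T)\times\R^n)$.
\end{enumerate}
Every such limit is a weak solution of
\begin{equation}\label{eq:PDE}
\partial_t\rho=\Delta p(\rho)+\ddiv(\rho\nabla v)+\kappa_*\Delta\rho,\qquad\rho|_{t=0}=\rho_0 .
\end{equation}
That is, for all $\Phi\in C_c^\infty([0,T)\times\R^n)$,
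\begin{equation}\label{eq:weak}
\int\Phi(0,\cdot)\,d\rho_0+\int_0^T\Big(\int\partial_t\Phi\,d\rho(t)+\cL_{\kappa_*}(\Phi(t,\cdot),\rho(t))\Big)dt=0 .
\end{equation}
In particular, if $\eps_j|\log\eps_j|\le C\tau_j^2$, then $\kappa_*=0$ and $\rho$ solves $\partial_t\rho=\Delta p(\rho)+\ddiv(\rho\nabla v)$.
\end{theorem}

\begin{proof}
For large $j$, \eqref{eq:regime} holds and Corollary~\ref{cor:all} applies.

\emph{Narrow convergence.} All $\brho_j(t)$ lie in a set $\{M\le C\}$. This set is narrowly compact, and its topology is induced by countably many $\phi\in C_c^\infty(\R^n)$. Extract a subsequence that converges at all rational times. By \eqref{eq:time} and the bound on $\cL_\kappa$,
\[
\Big|\int\phi\,d(\brho_j(t)-\brho_j(s))\Big|\le C_\phi\big(|t-s|+\sqrt{\tau_j}\big).
\]
So the functions $t\mapsto\int\phi\,d\brho_j(t)$ converge uniformly, with a Lipschitz limit. This proves (i) and the continuity of $\rho$. By Lemma~\ref{lem:U}(i), $\int u^+(\brho_j(t))$ is bounded. Since $u$ is superlinear, the densities are uniformly integrable, and each $\rho(t)$ is absolutely continuous.

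\emph{Strong convergence.} Let $\eta_\delta$ be a smooth probability density supported in $\{|x|\le\delta\}$, and let $\|\cdot\|$ be the norm of $L^m((0,T)\times\R^n)$. Jensen's inequality and \eqref{eq:space} give
\[
\|\brho_j-\brho_j*\eta_\delta\|^m\le C(\delta+\tau_j).
\]
For fixed $\delta$ and $t$, (i) implies that $\brho_j(t)*\eta_\delta\to\rho(t)*\eta_\delta$ pointwise. These functions are probability densities bounded by $\|\eta_\delta\|_\infty$. They therefore converge in $L^1(\R^n)$ by Scheff\'e's lemma, and hence in $L^m(\R^n)$. By dominated convergence in $t$, the sequence $\brho_j*\eta_\delta$ converges for $\|\cdot\|$. Thus
\[
\limsup_{i,j\to\infty}\|\brho_i-\brho_j\|\le C\delta^{1/m}\qquad\text{for every }\delta>0 .
\]
So $\brho_j$ is a Cauchy sequence, and its limit is $\rho$ by (i). The pressures converge in $L^1$ because $p$ is continuous and $0\le p(s)\le Cs^m$.

\emph{The equation.} Since $\nabla v$ is bounded, (i) and (ii) let us pass to the limit in \eqref{eq:time}:
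\[
\int\phi\,d\rho(t)=\int\phi\,d\rho_0+\int_0^t\cL_{\kappa_*}(\phi,\rho(s))\,ds .
\]
Multiply by $\psi'(t)$, with $\psi\in C_c^\infty([0,T))$, and integrate by parts. This gives \eqref{eq:weak} for $\Phi(t,x)=\psi(t)\phi(x)$. Sums of such products are dense in $C_c^\infty([0,T)\times\R^n)$, which completes the proof.
\end{proof}

\begin{remark}
If \eqref{eq:PDE} has a unique solution, the whole sequence converges. If $\kappa_*>0$, the limit does not solve the unperturbed equation: otherwise $\Delta\rho(t)=0$ for a.e.\ $t$, which is impossible for a probability density. So, within the range $\eps=O(\tau)$, the condition $\eps=o(\tau)$ is necessary and sufficient for recovering that equation.
\end{remark}

\section*{Conclusion}

Once each step is measured against a Gaussian, the convergence of the entropic JKO scheme follows from the three one-step estimates of Proposition~\ref{prop:one} and the telescoping identity \eqref{eq:AB}. This gives the theorem of \cite{CDPS} by elementary means. With Talagrand's inequality it also gives the critical regime of \cite{BHS} on the whole space, for Lipschitz potentials.

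\appendix
\section{Useful Results}\label{app}

Besides basic real analysis, we use the following classical facts.
\begin{itemize}
\item $\KL(\cdot|R)$ is narrowly lower semicontinuous, and strictly convex where it is finite. It satisfies Pinsker's inequality $\|P-R\|_1^2\le2\KL(P|R)$. Applying the same Markov kernel to $P$ and $R$ does not increase $\KL(P|R)$ (data processing). If $P$ and $R$ have the same first marginal $\mu$, then $\KL(P|R)=\int\KL(P_x|R_x)\,d\mu(x)$ (chain rule). See \cite{DE,Csiszar}.
\item $W$ is a distance on $\Pt$, and $W^2(\int P_x\,d\mu,\int R_x\,d\mu)\le\int W^2(P_x,R_x)\,d\mu$ (convexity). The sets $\Pi(\mu,\nu)$ and $\{M\le C\}$ are narrowly compact. For $\mu\in\Pac$ and $\nu\in\Pt$, the optimal plan is unique (Brenier's theorem, used only in Theorem~\ref{thm:gamma}). See \cite{Villani}.
\end{itemize}

\begin{lemma}\label{lem:U}
Under Assumption~\ref{ass}, the following hold on $\Pac$.
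\begin{enumerate}
\item[(i)] For each $\delta>0$ there is $C_\delta$ such that $-U(\mu)\le\int u^-(\mu)\le\delta M(\mu)+C_\delta$.
\item[(ii)] If $\nu_i\to\nu$ a.e.\ and $\sup_iM(\nu_i)<\infty$, then $U(\nu)\le\liminf U(\nu_i)$.
\item[(iii)] If $U(\mu)<\infty$, then $H(\mu)$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
By Young's inequality,
\[
u^-(s)\le Cs^\alpha\le\delta(1+|x|^2)s+f_\delta(x),\qquad f_\delta(x)=C'_\delta\,(1+|x|^2)^{-\alpha/(1-\alpha)} .
\]
The function $f_\delta$ is integrable because $\alpha>\frac n{n+2}$, which proves (i). Fatou's lemma, applied to $u(\nu_i)+\delta(1+|x|^2)\nu_i+f_\delta\ge0$, gives $U(\nu)\le\liminf U(\nu_i)+\delta\sup_iM(\nu_i)$. Letting $\delta\to0$ proves (ii). Finally, $u''(s)=p'(s)/s\ge1/(Cs)$ for $s\ge1$. Integrating twice gives $s\log s\le C'(u^+(s)+s)$ for all $s\ge0$. Together with (i) and \eqref{eq:Hlow}, this proves (iii).
\end{proof}

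\end{document}
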